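\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{The Hagedorn Spectrum of Two-Dimensional Adjoint QCD:\\ A Light-Cone Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the large-$N$ light-cone equation for the bound states of two-dimensional QCD with an adjoint Majorana fermion, keeping all pair creation terms. For every positive fermion mass we prove that the spectrum is discrete and that the number of states of mass at most $M$ is $\exp(\beta_HM+o(M))$, with $0<\beta_H<\infty$. The model has a supercharge which changes the number of partons by one. We use it to show that, at any positive mass, the $j$th boson and the $j$th fermion differ in mass by at most an explicit constant independent of $j$. We find the asymptotics of $\beta_H$ for heavy fermions, and prove that the Hagedorn temperature $1/\beta_H$ vanishes in the massless limit. The exponential growth was predicted by Kutasov and seen numerically by Bhanot, Demeterfi and Klebanov, and the vanishing of the temperature was expected on the grounds of screening.
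\end{abstract}

\section{Introduction}
Our subject is two-dimensional $SU(N)$ gauge theory with one adjoint Majorana fermion of mass $m>0$, at $N=\infty$ with $\lambda=g^2N/\pi>0$ fixed. A bound state is a closed string of partons. It is described by wave functions $f_n(x_1,\dots,x_n)$, $n\geq2$, of positive momentum fractions adding up to 1, with
\begin{equation}
f_n(x_2,\dots,x_n,x_1)=(-1)^{n-1}f_n(x_1,\dots,x_n).\label{eq:cyc}
\end{equation}
Its mass $M$ is determined by the light-cone equation \cite{DK,BDK}
\begin{align}
M^2f_n={}&\frac{m^2}{x_1}f_n+\frac{\lambda}{(x_1+x_2)^2}\int_0^{x_1+x_2}\!dy\,f_n(y,x_1+x_2-y,x_3,\dots)\nonumber\\
&+\lambda\int_0^{x_1+x_2}\!\frac{dy}{(x_1-y)^2}\big[f_n(x_1,x_2,x_3,\dots)-f_n(y,x_1+x_2-y,x_3,\dots)\big]\nonumber\\
&+\lambda\int_0^{x_1}\!dy\int_0^{x_1-y}\!dz\,f_{n+2}(y,z,x_1-y-z,x_2,\dots)\Big[\frac1{(y+z)^2}-\frac1{(x_1-y)^2}\Big]\nonumber\\
&+\lambda f_{n-2}(x_1+x_2+x_3,x_4,\dots)\Big[\frac1{(x_1+x_2)^2}-\frac1{(x_2+x_3)^2}\Big]\pm\hbox{cyclic permutations},\label{eq:BDK}
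\end{align}
in which the signs are those of \eqref{eq:cyc}. States with $n$ even are bosons and states with $n$ odd are fermions. Kutasov \cite{Kut} discovered that the model is supersymmetric at $m^2=\lambda$, with a supercharge that changes $n$ by one. He also predicted that the density of states grows exponentially with $M$, and that supersymmetry is effectively restored at high levels when $m^2\neq\lambda$.

These predictions matter for several reasons. Exponential, or Hagedorn, growth is a basic test of the idea that a confining large-$N$ gauge theory is a string theory, and this is perhaps the simplest gauge theory expected to pass it \cite{Kut,BDK}. In contrast with 't Hooft's meson equation \cite{tH}, pair creation survives at large $N$, as it does for gluons in four dimensions. The model is also believed to pass from confinement to screening as $m\to0$ \cite{GKMS}, so that the rate of growth should diverge in this limit \cite{GHK}.

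The evidence so far has been approximate, numerical or conditional. The asymptotic spectrum of \cite{Kut} was obtained by dropping the mass term and the pair creation terms. Bhanot, Demeterfi and Klebanov \cite{BDK} observed exponential growth numerically, but found that typical excited states mix many values of $n$. Further arguments, resting on assumptions about correlation functions, were given in \cite{KZh,CS}, and the heavy fermion limit was treated as a classical gas in \cite{STZ,SZ}. Boorstein and Kutasov \cite{BK} computed the splitting of superpartners in perturbation theory around $m^2=\lambda$. We know of no earlier proof that \eqref{eq:BDK} has a Hagedorn spectrum for any value of $m$.

Here we treat the full equation \eqref{eq:BDK}, realised as a self-adjoint operator through its quadratic form. We take this equation as the definition of the model, and do not discuss its derivation from finite $N$. The spectrum turns out to be discrete. Let $M^\rb_1\le M^\rb_2\le\cdots$ and $M^\rf_1\le M^\rf_2\le\cdots$ be the boson and fermion masses, with multiplicity, and let $\cN^\rb(M)$ and $\cN^\rf(M)$ count those not exceeding $M$. Our main result, Theorem \ref{thm:hag}, states that for every $m>0$
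\begin{equation}
\lim_{M\to\infty}\frac{\log\cN^\rb(M)}{M}=\lim_{M\to\infty}\frac{\log\cN^\rf(M)}{M}=\beta_H,\qquad 0<\beta_H<\infty.\label{eq:hag}
\end{equation}
The agreement of the two rates follows from a much stronger form of asymptotic supersymmetry, Theorem \ref{thm:susy}:
\begin{equation}
|M_j^\rb-M_j^\rf|\le\frac{|m^2-\lambda|}{2\min(m,\sqrt\lambda)}\qquad\hbox{for all }j\ge1.\label{eq:split}
\end{equation}
Theorems \ref{thm:heavy} and \ref{thm:light} describe the two ends of the mass range. At fixed $\lambda$ we have $\beta_H\to\infty$ as $m\to0$, and
\begin{equation}
m\beta_H=\log\frac{m^2}{\lambda}-\frac32\log\log\frac{m^2}{\lambda}+\frac32\log\frac2\pi+o(1)\qquad\hbox{as }m\to\infty.\label{eq:heavy}
\end{equation}

Section 2 rewrites \eqref{eq:BDK} as a gas of fermions on a circle and bounds its partition function. In Section 3 we identify the supercharge with the zero mode of this gas and prove \eqref{eq:split}. Section 4 contains the proof of \eqref{eq:hag}, and Section 5 deals with heavy and light fermions. Some remaining questions are collected in Section 6.

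\section{The Bound-State Equation as a Gas on a Circle}
For a subset $\Lambda$ of the line or of the circle $\R/L\Z$, let $\cF(\Lambda)$ be the space of sequences $\Phi=(\Phi_n)_{n\ge0}$ of antisymmetric functions on $\Lambda^n$, with
\[
\|\Phi\|^2=\sum_n\frac1{n!}\int_{\Lambda^n}|\Phi_n|^2 .
\]
We drop the subscript $n$ when it can be read off from the arguments. The arguments are called \emph{links}, and the distances between consecutive links are called \emph{gaps}. A vector is \emph{regular} if it has finitely many non-zero components, each Lipschitz and compactly supported. By antisymmetry, a regular vector is bounded by a constant times its smallest gap.

Let $\cH(L)\subset\cF(\R/L\Z)$ consist of the rotation-invariant vectors with $\Phi_0=\Phi_1=0$. The formula
\[
f_n(x_1,\dots,x_n)=\Phi_n(0,x_1,x_1+x_2,\dots,x_1+\dots+x_{n-1})
\]
identifies $\cH(1)$ with the wave functions obeying \eqref{eq:cyc}, and gives $\|\Phi\|^2=\sum_n n^{-1}\int|f_n|^2$. Thus the partons are the gaps of the gas.

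Now let $\Lambda$ be the whole line or circle, and let $I=(a,b)$ be an arc of length $k$, with $k<L$ on the circle. We define vectors in $\cF(\Lambda\setminus I)$ by
\begin{gather*}
(\psi_I\Phi)(\tau)=\Phi(a,b,\tau),\qquad J_I=J^1_I+J^3_I,\\
(J^1_I\Phi)(\tau)=\Phi(a,\tau)-\Phi(b,\tau),\qquad (J^3_I\Phi)(\tau)=\int_I\Phi(a,y,b,\tau)\,dy .
\end{gather*}
Here $\tau$ is a possibly empty list of links outside $I$, which we call \emph{spectators}. With $dI=da\,dk$, we set
\begin{equation}
F[\Phi]=\int\frac{dI}{k}\|\psi_I\Phi\|^2,\qquad C[\Phi]=\int\frac{dI}{k^2}\|J_I\Phi\|^2,\qquad\cE=m^2F+\lambda C .\label{eq:form}
\end{equation}
Let $C_1$ and $C_3$ be defined like $C$, with $J_I^1$ and $J_I^3$ in place of $J_I$. The form $F$ is the expectation of the sum of the inverse gaps, and we write $F$ for this multiplication operator too.

On $\cH(1)$, $\cE$ is the quadratic form of the right-hand side of \eqref{eq:BDK}. Indeed the first three terms there come from $F$, $C_3$ and $C_1$ respectively, and the last two come from the cross terms between $J^1_I$ and $J^3_I$. (For $n=2$ the second term vanishes by \eqref{eq:cyc}.) This is the usual current--current form of the light-cone Hamiltonian \cite{Kut}, written in terms of links.

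We shall compare $\cE$ with the kinetic energy of free massless fermions, $T=\pi\sum_j|\partial_j|$. Since $\int_0^\infty(2-2\cos\xi k)k^{-2}dk=\pi|\xi|$, its form is
\begin{equation}
T[\Phi]=\sum_{n\ge1}\frac1{(n-1)!}\int_{\Lambda^{n-1}}d\tau\int_\Lambda da\int_0^\infty\frac{dk}{k^2}\,|\Phi(a,\tau)-\Phi(a+k,\tau)|^2.\label{eq:T}
\end{equation}

\begin{proposition}\label{prop:comp}
On regular vectors of $\cF(\R)$ or $\cH(L)$ we have $C_3\le F/3$ and $C_1\le T$. On $\cH(L)$ we also have $T\le C_1+4F$ and, for $0<\theta<1$,
\begin{equation}
\cE\ge\mu^2F+\kappa T,\qquad\kappa=(1-\theta)\lambda,\qquad\mu^2=m^2-\kappa\Big(4+\frac1{3\theta}\Big).\label{eq:coer}
\end{equation}
\end{proposition}
\begin{proof}
By the Cauchy--Schwarz inequality and $\int_0^ky(k-y)k^{-1}dy=k^2/6$,
\begin{equation}
\frac1{k^2}|J_I^3\Phi|^2\le\frac16\int_I\Big(\frac1{y-a}+\frac1{b-y}\Big)|\Phi(a,y,b,\tau)|^2dy.\label{eq:triple}
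\end{equation}
Each gap belongs to at most two triples of consecutive links, so $C_3\le F/3$.

The form $C_1$ is the part of \eqref{eq:T} in which $(a,a+k)$ contains no spectator. In the remaining part we bound the square by $2|\Phi(a,\tau)|^2+2|\Phi(a+k,\tau)|^2$. For the first summand, $k$ exceeds the gap $x$ to the right of $a$, and $\int_x^\infty k^{-2}dk=1/x$. It therefore contributes $2F$, and so does the second. Finally, $|z+z'|^2\ge(1-\theta)(|z|^2-\theta^{-1}|z'|^2)$ gives $C\ge(1-\theta)(C_1-C_3/\theta)$, whence \eqref{eq:coer}.
\end{proof}

For every $m>0$ we can make $\mu^2>0$ by taking $\theta$ close to 1. Hence $\cE$ is equivalent to $F+T$ on the regular vectors of $\cH(L)$, and in particular it is closable. We also have
\begin{equation}
F+C_1+C_3\le c\,\cE.\label{eq:equiv}
\end{equation}
Here and below $c$ is a constant depending only on $m$ and $\lambda$, which may change from line to line.

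Let $H_L$ be the self-adjoint operator on $\cH(L)$ associated with the closure of $\cE$. We define the mass operator by $M^2=H_1$. This choice implements the standard boundary condition \cite{Kut}, by which the wave functions vanish when some $x_j=0$. By dilation $H_L$ is unitarily equivalent to $M^2/L$. The high-mass spectrum is therefore governed by the thermodynamic limit of the gas, and we put
\[
Z(L)=\Tr e^{-H_L}=\Tr e^{-M^2/L},\qquad\gamma_+=\limsup_{L\to\infty}\frac{\log Z(L)}{L},\qquad\gamma_-=\liminf_{L\to\infty}\frac{\log Z(L)}L.
\]
Our bounds on $\gamma_\pm$ involve the function
\[
w(\mu,\beta)=\frac1{\pi^2}\int_0^\infty e^{-\mu^2/x-\beta^2x/4}dx=\frac{4\mu}{\pi^2\beta}K_1(\mu\beta),
\]
where $K_1$ is the modified Bessel function. It decreases from $\infty$ to $0$ as $\beta$ runs over $(0,\infty)$.

\begin{proposition}\label{prop:upper}
$Z(L)$ is finite for all $L$, so $M^2$ has discrete spectrum. If $\kappa$ and $\mu>0$ are as in \eqref{eq:coer} and $w(\mu,\beta)<\kappa$, then $\gamma_+\le\beta^2/4$.
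\end{proposition}
\begin{proof}
By \eqref{eq:coer} and the min--max principle, $Z(L)$ is at most the trace of $e^{-(\mu^2F+\kappa T)}$ over all antisymmetric functions of $n\ge2$ links. We use the Golden--Thompson inequality $\Tr e^{-A-B}\le\Tr(e^{-A}e^{-B})$, valid for self-adjoint $A,B$ with $A$ bounded and $e^{-B}$ of trace class \cite{Simon}. Take $B=\kappa T$ and $A=\mu^2\min(F,R)$, and let $R\to\infty$.

The diagonal of the kernel of $e^{-\kappa T}$ is the determinant of a positive semidefinite $n\times n$ matrix with diagonal entries
\[
h=\frac1L\sum_{j\in\Z}e^{-2\pi^2\kappa|j|/L}=\frac1L\coth\frac{\pi^2\kappa}L .
\]
It is at most $h^n$ by Hadamard's inequality. So the $n$-link trace is at most
\begin{equation}
\frac{h^n}{n!}\int e^{-\mu^2F}=\frac{Lh^n}{n}\int_{\sum x_j=L}\prod_{j=1}^ne^{-\mu^2/x_j}\,dx_1\cdots dx_{n-1}\le L\,e^{\beta^2L/4}\,h^n\big(\pi^2w(\mu,\beta)\big)^{n-1}.\label{eq:nlink}
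\end{equation}
For fixed $L$ the sum over $n$ converges when $\beta$ is large. As $L\to\infty$ we have $\pi^2h\to1/\kappa$, which gives the second claim.
\end{proof}

\section{The Action of the Supercharge}
In this section $L=1$. Define operators on $\cF(\R/\Z)$ by
\[
(d\Phi)(\sigma_0,\dots,\sigma_n)=\sum_{j=0}^n(-1)^j\Phi(\sigma_0,\dots,\widehat{\sigma_j},\dots,\sigma_n),\qquad(d^*\Phi)(\tau)=\int\Phi(y,\tau)\,dy .
\]
They create and annihilate a link in the constant mode, so $G=d+d^*$ is self-adjoint with $G^2=1$. In terms of partons, $d$ is an alternating sum of local splittings, like the length-changing supercharges of spin chains \cite{YF}.

A rotation-invariant $\Phi_2$ is an odd function of $\sigma_1-\sigma_2$, so $d^*\Phi_2=0$. Hence $G$ preserves $\cH(1)$ and its regular vectors, and it exchanges bosons with fermions. Let $G_I$ be the analogous operator on the Fock space of the complement of $I$, so that $G_I^2=1-k$.

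Let $\mathcal D_0$ be the space of regular vectors of $\cH(1)$ which vanish whenever some gap is sufficiently small. It is a core for $\cE$. To see this, multiply a regular vector by $\prod_{i<j}\eta(\operatorname{dist}(\sigma_i,\sigma_j)/\ep)$, where $\eta$ is Lipschitz, zero on $[0,1]$ and one on $[2,\infty)$. The resulting change is uniformly Lipschitz, and its support has measure tending to zero with $\ep$. Its $F$ and $T$ forms thus tend to zero.

The identities in the next proposition were found at the level of field operators in \cite{Kut,BK}, and the use of a double commutator is due to \cite{BK}. We need them as statements about quadratic forms.

\begin{proposition}\label{prop:alg}
On regular vectors of $\cH(1)$ we have
\begin{equation}
\psi_IG=G_I\psi_I-J_I,\qquad J_IG=-G_IJ_I-k\,\psi_I,\label{eq:comm}
\end{equation}
and $(F+C)[G\Phi]=(F+C)[\Phi]$. For $\Phi\in\mathcal D_0$, the commutator $Q=FG-GF$ satisfies
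\begin{equation}
\|Q\Phi\|^2=(F+C)[\Phi].\label{eq:Q}
\end{equation}
\end{proposition}
\begin{proof}
In $(d\Phi)(a,b,\tau)$, the terms omitting $a$ or $b$ give $-J_I^1\Phi$. In $(d^*\Phi)(a,b,\tau)$, the integral over $y\in I$ gives $-J^3_I\Phi$. The other terms make up $G_I\psi_I\Phi$, which proves the first relation. Using it twice gives $\psi_I=\psi_IG^2=(1-k)\psi_I-G_IJ_I-J_IG$, which is the second.

Thus $G$ acts on the pair $(\psi_I\Phi,k^{-1/2}J_I\Phi)$ by the matrix
\[
\begin{pmatrix}G_I&-\sqrt k\\-\sqrt k&-G_I\end{pmatrix}.
\]
This matrix is self-adjoint with square 1, so it preserves $\|\psi_I\Phi\|^2+k^{-1}\|J_I\Phi\|^2$. Integrating against $dI/k$ shows that $F+C$ is invariant.

Now let $\Phi\in\mathcal D_0$ and $\Psi=G\Phi$. Then $F\Phi$ and $F^2\Phi$ lie in $\mathcal D_0$, and $F\Psi$ is bounded. Expanding the square gives
\[
\|Q\Phi\|^2=\re\langle\Psi,(F^2G-2FGF+GF^2)\Phi\rangle .
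\]
Inserting a link which divides a gap into $x$ and $x'$ increases $F$ by $v=1/x+1/x'-1/(x+x')$, and
\begin{equation}
v^2=\frac1{x^2}+\frac1{x'^2}+\frac1{(x+x')^2}.\label{eq:v2}
\end{equation}
Let $S$ be defined like $d$, with each term multiplied by the corresponding $v^2$. Then
\[
\|Q\Phi\|^2=\re\big(\langle\Psi,S\Phi\rangle+\langle\Phi,S\Psi\rangle\big).
\]

For regular $\Phi',\Phi''\in\cH(1)$, insert \eqref{eq:v2} into $\langle\Phi',S\Phi''\rangle$. Before integrating, combine the two terms which carry the inverse square of the same gap. They omit its left and right endpoints, with opposite signs. The result is
\[
\langle\Phi',S\Phi''\rangle=-\int\frac{dI}{k^2}\Big(\langle\psi_I\Phi',J^1_I\Phi''\rangle+\langle J^3_I\Phi',\psi_I\Phi''\rangle\Big),
\]
where the second summand comes from the last term of \eqref{eq:v2}. The integrals converge absolutely, because $\psi_I$, $J^1_I$ and $J^3_I$ of a regular vector are all $O(k)$. Therefore
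\[
\|Q\Phi\|^2=-\re\int\frac{dI}{k^2}\Big(\langle\psi_I\Psi,J_I\Phi\rangle+\langle J_I\Psi,\psi_I\Phi\rangle\Big).
\]
When we substitute \eqref{eq:comm}, the real parts of the two terms containing $G_I$ cancel. What remains is $C[\Phi]+F[\Phi]$.
\end{proof}

\begin{theorem}\label{thm:susy}
Let $m>0$, $m_*=\min(m,\sqrt\lambda)$ and $\delta=|m^2-\lambda|/(2m_*)$. Then $|M^\rb_j-M^\rf_j|\le\delta$ for all $j\ge1$.
\end{theorem}
\begin{proof}
Write $\cE=\lambda(F+C)+(m^2-\lambda)F$. For $\Phi\in\mathcal D_0$, Proposition \ref{prop:alg} gives
\[
\cE[G\Phi]-\cE[\Phi]=(m^2-\lambda)\langle G\Phi,Q\Phi\rangle\le2\delta\,\|\Phi\|\,\cE[\Phi]^{1/2},
\]
because $F+C\le\cE/m_*^2$. Hence $\cE[G\Phi]^{1/2}\le\cE[\Phi]^{1/2}+\delta\|\Phi\|$. Since $G$ is unitary and $\mathcal D_0$ is a core, the min--max principle yields both $M^\rf_j\le M_j^\rb+\delta$ and $M^\rb_j\le M_j^\rf+\delta$.
\end{proof}

At $m^2=\lambda$ we recover the exact pairing of \cite{Kut}. To first order in $m^2-\lambda$, the bound $\delta$ equals the splitting of a multiplet computed in \cite{BK}.

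\section{The Hagedorn Law}
We now come to the main result.

\begin{theorem}\label{thm:hag}
For every $m>0$ we have $0<\gamma_-=\gamma_+<\infty$. Moreover \eqref{eq:hag} holds with $\beta_H=2\sqrt{\gamma_+}$.
\end{theorem}

The proof follows the classical strategy for thermodynamic limits \cite{Ruelle}, in which a large system is built from independent blocks. The extra difficulties are that the number of links is not conserved and that physical states must be rotation invariant. We call a real regular vector $u\in\cF(\R)$ a \emph{block state of length $\ell$} if $u_0=0$ and $u$ vanishes unless all links lie in $[0,\ell]$. We first show how to paste block states into closed strings.

\begin{proposition}\label{prop:paste}
For any finite orthonormal family $\{u^i\}$ of block states of length $\ell$,
\[
\gamma_-\ge\frac1{\ell+1}\Big(\log\sum_ie^{-\cE[u^i]}-m^2-12\lambda\Big).
\]
\end{proposition}
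\begin{proof}
For large $L$, put $q=\lfloor L/(\ell+1)\rfloor-9$. Consider the blocks $[\alpha(\ell+1)-\ell,\alpha(\ell+1)]$, $1\le\alpha\le q$, which are separated by corridors of length 1. Choose indices $i_1,\dots,i_q$ and translate $u^{i_\alpha}$ into block $\alpha$. Let $U\in\cF(\R)$ be the exterior product of these translates; on ordered configurations it is their ordinary product. Different choices of indices give orthonormal regular vectors.

We first estimate $\cE[U]$. If $\bar I$ meets only block $\alpha$, then $\|\psi_IU\|$ and $\|J_IU\|$ equal the corresponding norms for the translate of $u^{i_\alpha}$. If $\bar I$ meets two blocks, then $k\ge1$, and such arcs contribute at most $q$ to $F$. For their contribution to $C$, we bound $|J_IU|^2$ by three times the sum of the squares of its three terms.

In the term $U(a,\tau)$, the link $a$ must be the last one of its block. As $\int_1^\infty k^{-2}dk=1$, this term gives at most $q$, and the same holds for $U(b,\tau)$. For the third term we use
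\begin{equation}
k^{-2}|J^3_IU|^2\le k^{-1}\int_I|U(a,y,b,\tau)|^2dy.\label{eq:crude}
\end{equation}
At most $2q$ consecutive triples meet two blocks, so this term gives at most $2q$. Thus
\begin{equation}
\cE[U]\le\sum_\alpha\cE[u^{i_\alpha}]+(m^2+12\lambda)q.\label{eq:EU}
\end{equation}
Let $P=-\mathrm i\sum_j\partial_j$ be the generator of translations. A real vector has $\langle u,Pu\rangle=0$, so $\|PU\|^2=\sum_\alpha\|Pu^{i_\alpha}\|^2=O(q)$. This and the following $O$-estimates are uniform in the indices.

To close the string we add one link, the \emph{anchor}, and measure the other links from it:
\[
\Psi(\sigma_0,\dots,\sigma_n)=L^{-1/2}\sum_{j=0}^n(-1)^jU(\sigma_0-\sigma_j,\dots,\widehat{\sigma_j-\sigma_j},\dots,\sigma_n-\sigma_j).
\]
The differences are taken in $[0,L)$, and $\Psi$ is a regular vector of $\cH(L)$. In the support of the $j$th term, the gap ending at the anchor $\sigma_j$ is at least $9(\ell+1)$. All other gaps are less than $2(\ell+1)$, since no block is empty. So the longest gap identifies the anchor, and it still does so after up to three links other than the anchor have been deleted. In particular the terms have disjoint supports, and the vectors $\Psi$ are again orthonormal. The two gaps next to the anchor are at least 1, so $F[\Psi]\le F[U]+2$.

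Write $J_I\Psi=J'+J''$, where $J'$ collects the terms whose anchor is a spectator. In these terms the spectators determine the anchor, so
\[
\int\frac{dI}{k^2}\|J'\|^2=\int_{I\subset(0,L)}\frac{dI}{k^2}\|J_IU\|^2\le C[U].
\]
The part of $J''$ coming from $J^1_I$ is $L^{-1/2}(U(\tau-a)-U(\tau-b))$. Its squared norm, integrated against $dI/k^2$, is at most
\[
\int_0^\infty\frac{dk}{k^2}\min(4,k^2\|PU\|^2)=4\|PU\| .
\]
The part coming from $J^3_I$ involves the three triples that contain the anchor, each with $k\geq1$. It gives at most 3, as in \eqref{eq:crude}. Hence $\int k^{-2}\|J''\|^2dI=O(q^{1/2})$. Since $C[U]=O(q)$, we conclude that $\cE[\Psi]\le\cE[U]+O(q^{3/4})$.

By Jensen's inequality, $Z(L)\ge\sum e^{-\cE[\Psi]}$ for any orthonormal family in the form domain. Together with \eqref{eq:EU}, this gives
\[
\log Z(L)\ge q\Big(\log\sum_ie^{-\cE[u^i]}-m^2-12\lambda\Big)-O(q^{3/4}),
\]
and the claim follows.
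\end{proof}

Explicit block states now give a lower bound to set against Proposition \ref{prop:upper}.

\begin{proposition}\label{prop:lower}
Put $\mu_+^2=m^2+\lambda/3$. If $w(\mu_+,\beta)\,e^{-\pi\sqrt{2\lambda}\,\beta}>\lambda$, then $\gamma_-\ge\beta^2/4$. In particular $\gamma_->0$.
\end{proposition}
\begin{proof}
Divide $[0,Rr]$ into $R$ cells of length $r$, and choose a non-empty set of cells with no two adjacent. In each chosen cell take one of the functions $e_j(y)=\sqrt{2/r}\sin(\pi jy/r)$, $j\ge1$, with $y$ measured from the left end of the cell, and extend it by zero. The Slater determinants so obtained are orthonormal block states.

Each of them has a definite number of links, so that $C=C_1+C_3$, and $\cE\le\mu_+^2F+\lambda T$ by Proposition \ref{prop:comp}. The function $e_j$ contributes at most $\pi\|e_j'\|=\pi^2j/r$ to $T$. Successive chosen cells whose labels differ by $i\ge2$ contribute at most $1/((i-1)r)$ to $F$. Let $Y_R$ be the sum of $e^{-\cE}$ over the family. Proposition \ref{prop:paste}, applied to finite subfamilies, gives $\gamma_-\ge\limsup_R(Rr)^{-1}\log Y_R$.

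Put $p=\beta^2/4$ and
\[
\zeta=\sum_{j\ge1}e^{-\pi^2\lambda j/r}\ge\frac r{\pi^2\lambda}e^{-\pi^2\lambda/r}.
\]
Keeping only the states that use the first and last cells, we find
\[
\sum_{R\ge1}Y_Re^{-pRr}\ge\zeta e^{-pr}\sum_{n\ge0}\rho^n,\qquad\rho=\zeta\sum_{i\ge2}\exp\Big(-\frac{\mu_+^2}{(i-1)r}-pir\Big).
\]
The $i$th exponential is at least $e^{-2pr}e^{-\mu_+^2/x-px}$ for $(i-2)r<x\le(i-1)r$. Hence
\[
\rho\ge\lambda^{-1}e^{-\pi^2\lambda/r-2pr}\,w(\mu_+,\beta).
\]
For $r=\pi\sqrt{\lambda/(2p)}$ the hypothesis gives $\rho>1$. The series then diverges, so $\gamma_-\ge p$. The hypothesis holds for all small $\beta$.
\end{proof}

The last ingredient cuts a closed string open. This costs little if the string has many partons.

\begin{proposition}\label{prop:cut}
Let $\nu\ge4$ and $\ell>0$. There is a linear isometry $V$, taking the real regular vectors of $\cH(\ell)$ with $\Phi_n=0$ for $n<\nu$ to block states of length $\ell+1$, such that
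\[
\cE[V\Phi]\le(1+c/\nu)\,\cE[\Phi]+c\|\Phi\|^2 .
\]
The constant $c$ does not depend on $\nu$ or $\ell$.
\end{proposition}
\begin{proof}
Fix a real Lipschitz function $\chi$ supported in $[0,1]$, with $\int\chi^2=1$. Regard $\Phi_n$ as a periodic function on $\R^n$. We define $u=V\Phi$ on ordered configurations by
\[
u_n(\sigma)=\sqrt{\ell/n}\;\chi(\sigma_1)\,\Phi_n(\sigma)\qquad\hbox{if }\sigma_1<\dots<\sigma_n<\sigma_1+\ell,
\]
and by zero otherwise. It is regular, because $\Phi_n$ vanishes at $\sigma_n=\sigma_1+\ell$. Integrating $\chi^2$ over overall translations shows that $\|u_n\|=\|\Phi_n\|$. It shows likewise that each gap of $u_n$ contributes $F[\Phi_n]/n$ to $F[u]$, so that $F[u]\le F[\Phi]$.

Consider next the terms of $C[u]$ with $n-1$ spectators, lying on both sides of $I$. There are $n-2$ possible positions for $I$ among the spectators. The same integration shows that these terms add up to
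\[
\frac{n-2}{n}\int\frac{dI}{k^2}\big\|J^1_I\Phi_n+r_nJ^3_I\Phi_{n+2}\big\|^2,\qquad r_n=\sqrt{\frac n{n+2}}\ge1-\frac1n .
\]
We have $|z+r_nz'|^2\le|z+z'|^2+2|zz'|/n$, and $\Phi_n=0$ for $n<\nu$. The sum over $n$ is therefore at most $C[\Phi]+\nu^{-1}(C_1+C_3)[\Phi]$.

In the remaining terms the spectators all lie on one side of $I$, and there is at least one spectator because $\nu\ge4$. Here we use $|J_Iu|^2\le2|J^1_Iu|^2+2|J^3_Iu|^2$. By \eqref{eq:triple}, the first and last triples of $u_n$ each contribute at most $F[\Phi_n]/(3n)$ to $C_3$.

The moves of the last link contribute $(C_1+F)[\Phi_n]/n$ to $C_1$. The term $C_1$ accounts for $b<\tau_1+\ell$, and the term $F$ for $b>\tau_1+\ell$, where $u$ vanishes. For the moves of the first link, write $u_n(a,\tau)=\chi(a)\phi(a,\tau)$ with $\phi$ translation invariant, and use
\[
|u_n(a,\tau)-u_n(b,\tau)|^2\le2\chi(a)^2|\phi(a,\tau)-\phi(b,\tau)|^2+2|\chi(a)-\chi(b)|^2|\phi(b,\tau)|^2 .
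\]
The first summand gives $2(C_1+F)[\Phi_n]/n$, as for the last link. The second gives
\[
2\|\Phi_n\|^2\iint_{a<b}\frac{|\chi(a)-\chi(b)|^2}{(b-a)^2}\,da\,db=c\|\Phi_n\|^2.
\]
Summing over $n\ge\nu$ and using \eqref{eq:equiv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hag}]
Propositions \ref{prop:upper} and \ref{prop:lower} give $0<\gamma_-\le\gamma_+<\infty$. Let $Z_{\ge\nu}(L)$ and $Z_{<2\nu}(L)$ be the partition functions of $\cE$ restricted to the regular vectors of $\cH(L)$ with at least $\nu$ links, and with fewer than $2\nu$ links, respectively. The restricted operators also scale as $1/L$. Put $\gamma_\nu=\limsup_L L^{-1}\log Z_{\ge\nu}(L)$.

As $\cE$ is real, $Z_{\ge\nu}$ is the supremum of $\sum e^{-\cE}$ over finite orthonormal families of real regular vectors with at least $\nu$ links. Cutting and then pasting such a family gives
\[
\gamma_-\ge\frac1{\ell+2}\Big(\log Z_{\ge\nu}\Big(\frac\ell{1+c/\nu}\Big)-c\Big)
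\]
for every $\ell$. Hence $\gamma_\nu\le(1+c/\nu)\gamma_-$.

It remains to remove the restriction on the number of links. Let $\vartheta_n$ equal $0$ for $n\le\nu$ and $\pi/2$ for $n\ge2\nu$, and be linear in between. Put $\Phi'_n=\Phi_n\sin\vartheta_n$ and $\Phi''_n=\Phi_n\cos\vartheta_n$. The map $\Phi\mapsto(\Phi',\Phi'')$ is an isometry. In $\cE[\Phi']+\cE[\Phi'']$, the cross term between $J^1_I\Phi_n$ and $J^3_I\Phi_{n+2}$ acquires the factor $\cos(\vartheta_{n+2}-\vartheta_n)=1+O(\nu^{-2})$, and nothing else changes. By \eqref{eq:equiv}, we have $\cE[\Phi']+\cE[\Phi'']\le(1+c/\nu)\cE[\Phi]$. The min--max principle then gives
\[
Z(L)\le Z_{\ge\nu}(L')+Z_{<2\nu}(L'),\qquad L'=(1+c/\nu)L .
\]
The left-hand side of \eqref{eq:nlink} is at most $(hL)^n$, so $Z_{<2\nu}$ grows at most polynomially. Since $\gamma_+>0$, we obtain
\[
\gamma_+\le(1+c/\nu)\gamma_\nu\le(1+c/\nu)^2\gamma_-.
\]
Letting $\nu\to\infty$ shows that $\gamma_+=\gamma_-$.

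We now use Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{BGT}. It states that, for a locally finite measure $\varrho$ on $[0,\infty)$ and $\beta>0$, one has $\log\int e^{-E/L}d\varrho(E)\sim\beta^2L/4$ as $L\to\infty$ if and only if $\log\varrho[0,E]\sim\beta\sqrt E$ as $E\to\infty$. Thus $\cN=\cN^\rb+\cN^\rf$ satisfies $\log\cN(M)\sim\beta_HM$. By Theorem \ref{thm:susy}, both $\cN^\rb(M)$ and $\cN^\rf(M)$ lie between $\frac12\cN(M-\delta)$ and $\cN(M)$. This proves \eqref{eq:hag}.
\end{proof}

\section{Heavy and Light Fermions}
Throughout this section $\lambda$ is fixed. For $m<m'$, the corresponding forms satisfy $\cE_m\le\cE_{m'}\le(m'/m)^2\cE_m$. Hence $\beta_H$ is a continuous non-increasing function of $m$. For large $m$, our upper and lower bounds on it merge.

\begin{theorem}\label{thm:heavy}
The asymptotic formula \eqref{eq:heavy} holds as $m\to\infty$.
\end{theorem}
\begin{proof}
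Let $t(m)$ be the sum of the first three terms on the right of \eqref{eq:heavy}. Fix $s\in\R$ and put $\beta=(t(m)+s)/m$, so that $\beta\to0$. If $\mu^2-m^2$ stays bounded, then $\mu\beta=t(m)+s+o(1)$. From $K_1(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ we get
\[
w(\mu,\beta)\sim(2/\pi)^{3/2}\,m^2\,t(m)^{-3/2}e^{-t(m)-s}\longrightarrow\lambda e^{-s}.
\]
For $s>0$, fix $\theta$ with $1-\theta>e^{-s}$. Proposition \ref{prop:upper} then gives $\beta_H\le\beta$ for large $m$. For $s<0$, Proposition \ref{prop:lower} gives $\beta_H\ge\beta$ for large $m$.
\end{proof}

Equivalently, with $T_H=1/\beta_H$, we have
\[
\frac{g^2N}{T_H}\sim4\sqrt{\frac{mT_H}{2\pi}}\;e^{-m/T_H}.
\]
This has the same form as the condition for deconfinement in the classical gas of heavy adjoint charges \cite{STZ,SZ}.

For small $m$ the relevant effect is screening \cite{GKMS}, which has been discussed in the light-cone formalism in \cite{Dal,DKP}. We shall exhibit it through exact solutions of the equations $J_I\Phi=0$. Let $\cS$ be the space of finite sequences $\Phi=(\Phi_1,\Phi_3,\Phi_5,\dots)$ of real polynomials, regarded as functions of ordered configurations on the line, such that
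\begin{equation}
\Phi_n(\dots,a,\dots)-\Phi_n(\dots,b,\dots)+\int_a^b\Phi_{n+2}(\dots,a,y,b,\dots)\,dy=0\label{eq:zero}
\end{equation}
for every odd $n$ and every position of the displayed arguments. For example, $\one=(1,0,0,\dots)$ lies in $\cS$. We write
\[
\langle\Phi',\Phi\rangle_{s,t}=\sum_n\int_{s<\sigma_1<\dots<\sigma_n<t}\Phi'_n\Phi_n .
\]
The next proposition provides arbitrarily many solutions that do not concentrate at the ends of an interval. The operator $X_t$ in its proof is modelled on the Knizhnik--Zamolodchikov equation \cite{KZ} for a fundamental source.

\begin{proposition}\label{prop:zero}
The space $\cS$ has subspaces of every finite dimension on which $\|\Phi\|^2_{1,4}\ge\frac12\|\Phi\|^2_{0,5}$.
\end{proposition}
\begin{proof}
For $t\in\R$, define $X_t=\sigma_1+\frac12(B_1+B_2)$, where
\[
(B_1\Phi)_n(\sigma)=\Phi_{n-2}(\sigma_3,\dots,\sigma_n),\qquad(B_2\Phi)_n(\sigma)=\int_{\sigma_1}^{\sigma_2}\Phi_n(z,\sigma_2,\dots,\sigma_n)\,dz .
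\]
For $n=1$ we set $(B_1\Phi)_1=0$ and use $t$ as the upper limit in $B_2$.

We first check that $X_t$ preserves $\cS$. Let $\Phi\in\cS$, put $k=b-a$, and let $\tau$ denote the links to the right of $b$. In the first position, the left-hand side of \eqref{eq:zero} equals $-k\Phi(b,\tau)$ for $\sigma_1\Phi$, and $k\Phi(b,\tau)$ for $B_1\Phi$. For $B_2\Phi$ it equals
\[
\int_a^b\Big[\Phi(z,\tau)+\int_z^b\Phi(z,y,b,\tau)\,dy\Big]dz=k\Phi(b,\tau).
\]
In the second position the three values are $0$, $\int_a^b\Phi(y,b,\tau)\,dy$ and $-\int_a^b\Phi(y,b,\tau)\,dy$. In later positions all three vanish. So $X_t\Phi\in\cS$.

Next, $X_t$ is symmetric on $\cS$ with respect to $\langle\cdot,\cdot\rangle_{s,t}$, for every $s<t$. Indeed, for $\Phi'\in\cS$, Equation \eqref{eq:zero} shows that the adjoints of $B_1$ and $B_2$ act by
\begin{align*}
(B_1^*\Phi')(\sigma)&=\iint_{s<a<y<\sigma_1}\Phi'(a,y,\sigma)\,da\,dy=\int_s^{\sigma_1}\big[\Phi'(\sigma)-\Phi'(a,\sigma_2,\dots)\big]da,\\
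(B_2^*\Phi')(\sigma)&=\int_s^{\sigma_1}\Phi'(a,\sigma_2,\dots)\,da .
\end{align*}
Their sum is $(\sigma_1-s)\Phi'$, and multiplication by $\sigma_1-s$ is symmetric.

The space $\mathcal P=\R[X_t]\one\subset\cS$ does not depend on $t$, because $X_t-X_{t'}$ has range in $\R\one$. The first component of $X_t\Phi$ is $\sigma\Phi_1(\sigma)+\frac12\int_\sigma^t\Phi_1$. By induction, that of $(t-X_t)^j\one$ is $c_j(t-\sigma)^j$, where $c_j=\Gamma(j+\frac12)/(\sqrt\pi\,j!)$. Hence each polynomial $\phi$ is the first component of exactly one $\Phi^\phi\in\mathcal P$. Euler's beta integral, applied to the powers of $t-\sigma$, shows that $\Phi^\phi=(R_t\phi)(X_t)\one$, where
\[
(R_t\phi)(\xi)=\phi(t)-\sqrt{t-\xi}\int_\xi^t\frac{\phi'(\sigma)\,d\sigma}{\sqrt{\sigma-\xi}} .
\]
The same integral gives
\[
\langle\one,(t-X_t)^j\one\rangle_{s,t}=\frac{c_j(t-s)^{j+1}}{j+1}=\frac2\pi\int_s^t(t-\xi)^j\sqrt{\frac{\xi-s}{t-\xi}}\,d\xi .
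\]
By the symmetry of $X_t$, it follows that
\begin{equation}
\|\Phi^\phi\|_{s,t}^2=W_{s,t}[\phi]:=\frac2\pi\int_s^t(R_t\phi)(\xi)^2\sqrt{\frac{\xi-s}{t-\xi}}\,d\xi .\label{eq:norm}
\end{equation}
The quadratic form $W_{s,t}$ is defined and continuous on $C^1[s,t]$.

Now take a real $\rho\in C_c^\infty(2,3)$, and put $\phi(\sigma)=\pi^{-1}\int_0^\infty\rho(\sigma+z)z^{-1/2}dz$. This function is smooth and vanishes for $\sigma\ge3$. For $t\ge3$, Abel inversion gives $(R_t\phi)(\xi)=\sqrt{t-\xi}\,\rho(\xi)$. So for $s\le2$,
\[
W_{s,t}[\phi]=\frac2\pi\int\rho(\xi)^2\sqrt{(\xi-s)(t-\xi)}\,d\xi .
\]
On $(2,3)$ we have $(\xi-1)(4-\xi)\ge2$ and $\xi(5-\xi)\le25/4$. Thus $W_{1,4}-\frac12W_{0,5}$ is positive definite on this infinite-dimensional space of functions $\phi$. Choose a subspace of the required dimension, and approximate a basis of it by polynomials in $C^1[0,5]$. Positive definiteness persists for close approximations, and \eqref{eq:norm} gives the claim.
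\end{proof}

\begin{theorem}\label{thm:light}
We have $\beta_H\to\infty$ as $m\to0$.
\end{theorem}
\begin{proof}
Take a subspace of dimension $r$ from Proposition \ref{prop:zero}. Let $\omega$ equal 1 on $[1,4]$, vanish outside $[0,5]$, and be linear on the two remaining intervals. For $\Phi$ in the subspace, put $u_n=\omega(\sigma_1)\omega(\sigma_n)\Phi_n$ on ordered configurations, and extend antisymmetrically.

By \eqref{eq:zero}, $J_Iu$ vanishes when there are spectators on both sides of $I$. In the other cases it equals, up to sign, $\omega(a)-\omega(b)$ times
\[
\omega(\tau_{\rm last})\Phi(b,\tau),\qquad\omega(\tau_1)\Phi(\tau,a),\qquad\hbox{or}\qquad\omega(a)\Phi(a)+\omega(b)\Phi(b),
\]
according as the spectators are on the right, on the left, or absent. Whenever such a term is non-zero, the arguments of $\Phi$ lie in $(0,5)$. Since $|\omega(a)-\omega(b)|\le\min(k,1)$ and $\int_0^\infty\min(k,1)^2k^{-2}dk=2$, we obtain
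\[
C[u]\le8\|\Phi\|_{0,5}^2\le16\|\Phi\|^2_{1,4}\le16\|u\|^2 .
\]

These vectors are not yet regular, because they need not vanish when links collide. Let $\eta_\ep(x)$ equal $0$ for $x\le\ep^2$ and $1$ for $x\ge\ep$, and be linear in $\log x$ in between. Let $\Theta$ be the product of $\eta_\ep$ over all gaps. Then $\Theta u$ is a block state of length 5. We claim that the error $e=(1-\Theta)u$ satisfies $\|e\|\to0$ and $C[e]\to0$ as $\ep\to0$.

For $\|e\|$ and $C_3[e]$ this follows by dominated convergence, using \eqref{eq:crude} and the local integrability of $1/(x+x')$ in two adjacent gaps. For $C_1[e]$ we suppress the spectators and write
\[
e(a)-e(b)=(u(a)-u(b))(1-\Theta(a))+u(b)(\Theta(b)-\Theta(a)).
\]
The contribution of the first summand tends to zero by dominated convergence, since $u$ is Lipschitz on ordered configurations and has compact support. In the second, $u$ is bounded and the spectators range over a bounded set, while $|\Theta(b)-\Theta(a)|$ is at most a sum of two differences of $\eta_\ep$. Passing to the variable $\log x$ gives
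\[
\int_0^\infty\!\!\int_0^\infty\frac{|\eta_\ep(x)-\eta_\ep(x')|^2}{(x-x')^2}\,dx\,dx'\le\frac1{|\log\ep|}\int_\R\frac{z^2\,dz}{4\sinh^2(z/2)}\longrightarrow0,
\]
which proves the claim.

For small $\ep$ we thus obtain $r$ orthonormal block states of length 5 with $C\le17$. They do not depend on $m$, and $F$ is finite on each. Proposition \ref{prop:paste} now yields
\[
\liminf_{m\to0}\frac{\beta_H^2}4\ge\frac{\log r-29\lambda}6 .
\]
As $r$ is arbitrary, the theorem follows.
\end{proof}

\section{Discussion}
We have shown that the planar bound-state equation \eqref{eq:BDK} has a Hagedorn temperature at every positive mass. By Theorems \ref{thm:heavy} and \ref{thm:light} and continuity, this temperature takes every positive value as $m$ varies. One consequence concerns the asymptotic spectrum of \cite{Kut}. That spectrum is independent of $m$, so it cannot give the correct rate of growth for all masses, even though it correctly predicts exponential growth.

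Two questions are left open. The first is how far the cancellation between bosons and fermions extends. By analogy with string theory, Kutasov \cite{Kut} asked whether $\Tr(-1)^ne^{-sM^2}$ stays finite as $s\to0$ when $m^2\neq\lambda$; see also \cite{BK}. Theorem \ref{thm:susy} does not decide this, since a bounded shift in mass can change the number of states by a constant factor. In the language of Section 2, the question concerns the partition function of the gas with a minus sign for each link.

The second is the finer structure of the massless limit. Our proof of Theorem \ref{thm:light} gives no rate of divergence, and it does not establish the continuous spectrum at $m=0$ found numerically in \cite{GHK} and explained by current algebra in \cite{DKP}. The polynomial solutions of \eqref{eq:zero}, together with the exact formula \eqref{eq:norm} for their norms, may be of use for both of these problems.

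\begin{thebibliography}{99}
\bibitem{DK} S.~Dalley and I.~R.~Klebanov. String spectrum of $1+1$-dimensional large $N$ QCD with adjoint matter. \emph{Phys. Rev. D} 47 (1993) 2517. hep-th/9209049.
\bibitem{BDK} G.~Bhanot, K.~Demeterfi and I.~R.~Klebanov. $1+1$-dimensional large $N$ QCD coupled to adjoint fermions. \emph{Phys. Rev. D} 48 (1993) 4980. hep-th/9307111.
\bibitem{Kut} D.~Kutasov. Two dimensional QCD coupled to adjoint matter and string theory. \emph{Nucl. Phys. B} 414 (1994) 33. hep-th/9306013.
\bibitem{tH} G.~'t~Hooft. A two-dimensional model for mesons. \emph{Nucl. Phys. B} 75 (1974) 461.
\bibitem{GKMS} D.~J.~Gross, I.~R.~Klebanov, A.~V.~Matytsin and A.~V.~Smilga. Screening vs.\ confinement in $1+1$ dimensions. \emph{Nucl. Phys. B} 461 (1996) 109.
\bibitem{GHK} D.~J.~Gross, A.~Hashimoto and I.~R.~Klebanov. The spectrum of a large $N$ gauge theory near transition from confinement to screening. \emph{Phys. Rev. D} 57 (1998) 6420. hep-th/9710240.
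\bibitem{KZh} I.~I.~Kogan and A.~R.~Zhitnitsky. Two dimensional QCD with matter in adjoint representation: what does it teach us? hep-ph/9509322.
\bibitem{CS} T.~D.~Cohen and S.~Sen. Center symmetry and Hagedorn spectrum. arXiv:1502.01356.
\bibitem{STZ} G.~W.~Semenoff, O.~Tirkkonen and K.~Zarembo. Exact solution of the one-dimensional non-Abelian Coulomb gas at large $N$. hep-th/9605172.
\bibitem{SZ} G.~W.~Semenoff and K.~Zarembo. Adjoint non-Abelian Coulomb gas at large $N$. hep-th/9606117.
\bibitem{BK} J.~Boorstein and D.~Kutasov. Symmetries and mass splittings in QCD$_2$ coupled to adjoint fermions. \emph{Nucl. Phys. B} 421 (1994) 263. hep-th/9401044.
\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd edition, Chapter 8. American Mathematical Society, 2005.
\bibitem{YF} X.~Yang and P.~Fendley. Non-local space-time supersymmetry on the lattice. \emph{J. Phys. A} 37 (2004) 8937.
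\bibitem{Ruelle} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Dal} S.~Dalley. Adjoint QCD$_2$ and the non-Abelian Schwinger mechanism. hep-th/9708115.
\bibitem{DKP} R.~Dempsey, I.~R.~Klebanov and S.~S.~Pufu. Exact symmetries and threshold states in two-dimensional models for QCD. arXiv:2101.05432.
\bibitem{KZ} V.~G.~Knizhnik and A.~B.~Zamolodchikov. Current algebra and Wess--Zumino model in two dimensions. \emph{Nucl. Phys. B} 247 (1984) 83.
\end{thebibliography}

\end{document}
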